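\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vrho}{\varrho}
\newcommand{\vrholo}{\underline{\varrho}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of an upper bound on the critical temperature for dilute Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nam, Nguyen, Stuhl and Suhov recently showed that the relative shift of the critical temperature of a dilute repulsive Bose gas in three dimensions is at most $(C_{\rm H}+o(1))\sqrt{a\rho^{1/3}}$, where $C_{\rm H}=3.5239\ldots$ is Huang's coefficient. We give a shorter proof of their theorem, including hard cores and the exponential decay of correlations at all temperatures above the threshold. One scalar inequality, applied to the two-body Hamiltonian in the box, replaces both their time localization and the finite-time scattering theory behind it. The proof also yields the smaller coefficient
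\[
 C_*=\frac{16}{3\zeta(3/2)^{2/3}}=2.8117\ldots,
\]
so Huang's formula does not hold as an asymptotic equality.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%

An ideal Bose gas in three dimensions condenses at an explicitly known temperature. It is an old problem to determine how far a repulsive interaction moves this temperature. Seiringer and Ueltschi~\cite{SU} obtained a rigorous one-sided answer by excluding off-diagonal long-range order above a threshold, and Nam, Nguyen, Stuhl and Suhov~\cite{NNSS} have recently lowered that threshold. The purpose of this paper is to prove the theorem of~\cite{NNSS} by a simpler argument, which lowers the threshold further.

\subsection{The setting}

We adopt the model of~\cite{NNSS}, in units where $\hbar=2m=k_B=1$. Fix an even measurable potential $U:\RR^3\to[0,\infty]$ of finite range. Its scattering length $a$, assumed positive, is given by
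\begin{equation}\label{scattering}
 8\pi a=\inf_{\psi\in H^1(\RR^3;\RR)}\cE_U(\psi),\qquad
 \cE_U(\psi)=\int_{\RR^3}e_\psi,\qquad
 e_\psi=2|\nabla\psi|^2+U(1-\psi)^2 .
\end{equation}
In the cube $\Lambda=\Lambda_L=(-L/2,L/2)^3$, with Dirichlet boundary conditions, $N$ bosons have the Hamiltonian
\[
 H_{\Lambda,N}=-\sum_{i=1}^N\Delta_i+\sum_{i<j}U(x_i-x_j).
\]
If $U$ is unbounded, in particular if it has a hard core, the semigroup is defined as the limit of the semigroups for $\min\{U,\ell\}$ as $\ell\to\infty$.

Let $\beta=T^{-1}$, and let $z>0$ be a fugacity for which $\cZ=\sum_{N\ge0}z^N\Tr e^{-\beta H_{\Lambda,N}}$ is finite. With $\langle\,\cdot\,\rangle$ denoting the grand-canonical Gibbs state, the density and the one-particle density matrix are
\[
 \vrho_{\Lambda,\beta}(z)=\frac{\langle N\rangle}{|\Lambda|},\qquad
 \gamma_{\Lambda,\beta}(x,y;z)=\langle a^*(x)a(y)\rangle .
\]
As in~\cite{NNSS}, $T_c(\rho)$ is the supremum of the temperatures for which there are fugacities $z_L$ with $\vrho_{\Lambda_L,\beta}(z_L)\to\rho$ and
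\begin{equation}\label{ODLRO}
 \limsup_{r\to\infty}\ \limsup_{L\to\infty}\ \sup_{|x-y|\ge r}
 \gamma_{\Lambda_L,\beta}(x,y;z_L)>0 .
\end{equation}
We write $Z_0=\zeta(3/2)$, $\lambda=\sqrt{4\pi\beta}$, and $q_t=\lambda^{-3}t^{-3/2}$ for $t>0$. The density and the critical temperature of the infinite ideal gas are then
\begin{equation}\label{ideal}
 \vrho^{(0)}_\beta(z)=\sum_{k\ge1}z^kq_k\quad(0<z\le1),\qquad
 T_c^{(0)}(\rho)=4\pi(\rho/Z_0)^{2/3}.
\end{equation}
The dilute limit is $\rho\downarrow0$ at fixed $U$, and its small parameter is $\xi=a\rho^{1/3}$.

\subsection{Main results}

From the equation of state to first order in $a$, Huang~\cite{Huang} predicted
\begin{equation}\label{Huang}
 \frac{T_c(\rho)}{T_c^{(0)}(\rho)}-1\sim C_{\rm H}\sqrt\xi,\qquad
 C_{\rm H}=\frac{8\sqrt{2\pi}}{3Z_0^{2/3}}=3.5239\ldots.
\end{equation}
Seiringer and Ueltschi~\cite{SU} proved an upper bound of this order with coefficient $5.08\ldots$, and identified the density estimate that would give $C_{\rm H}$. Such an estimate was established in~\cite{NNSS}, whose Theorem~1.1 is the statement below with $C_{\rm H}$ in place of
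\begin{equation}\label{Cstar}
 C_*=\frac{16}{3Z_0^{2/3}}=\sqrt{\frac2\pi}\,C_{\rm H}.
\end{equation}
Since $C_*<C_{\rm H}$, our theorem contains theirs.

\begin{theorem}[Upper bound on the shift]\label{theo-temperature}
Let $U$ be as above and let $\eta>0$. There is $\rho_0>0$ with the following property. Suppose that
\begin{equation}\label{threshold}
 0<\rho<\rho_0,\qquad
 \frac{T-T_c^{(0)}(\rho)}{T_c^{(0)}(\rho)}>(C_*+\eta)\sqrt{a\rho^{1/3}},
\end{equation}
and let $z_L$ be any fugacities such that $\vrho_{\Lambda_L,\beta}(z_L)\to\rho$ as $L\to\infty$. Then, for all sufficiently large $L$,
\begin{equation}\label{decay}
 0\le\gamma_{\Lambda_L,\beta}(x,y;z_L)\le Be^{-A|x-y|},\qquad x,y\in\Lambda_L,
\end{equation}
with $A,B>0$ independent of $L$. In particular,
\begin{equation}\label{limsup}
 \limsup_{\rho\downarrow0}\frac{T_c(\rho)/T_c^{(0)}(\rho)-1}{\sqrt{a\rho^{1/3}}}\le C_*<C_{\rm H}.
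\end{equation}
\end{theorem}

Whether \eqref{Huang} holds was left open in~\cite{NNSS}, and \eqref{limsup} shows that it does not. This agrees with the expectation that the true shift is linear in $\xi$~\cite{LY,Baym}, with a coefficient near $1.3$ according to simulations~\cite{AM,KPS}. We do not improve the order $\sqrt\xi$, and we prove no lower bound on $T_c$.

\subsection{The strategy}

Correlations decay exponentially when $z<1$. As observed in~\cite{SU}, it is therefore enough to find a fugacity below $1$ at which the density exceeds $\rho$. A union bound in the loop representation, also due to~\cite{SU}, controls the loss of density by the interactions of single pairs of Brownian legs. We keep these two short steps and include their proofs. The rest of the argument differs from~\cite{NNSS} in three ways.

The main difference is in the pair estimate. In~\cite{NNSS} the interaction is localized on an intermediate time scale, the loops are rerooted, and center-of-mass coordinates reduce each of two loop geometries to a finite-time scattering length. The latter is compared with $a$ through the variational principle of~\cite[Lemma~V.1]{SU}. We use none of these steps. Instead, we add the two geometries before estimating them. Their sum is a combination, with positive coefficients, of diagonal matrix elements of
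\[
 D=e^{-\beta H_0}-e^{-\beta H},
\]
where $H_0$ and $H$ are the free and interacting two-body Hamiltonians. Each matrix element is bounded by the spectral theorem and the inequality
\[
 (1-e^{-s})(u+v)^2\le su^2+(2+t)v^2\qquad(t\ge0,\ s\ge-t).
\]
The functional $\cE_U$ of \eqref{scattering} then appears directly.

This step has two antecedents. The operator $-D$ is the second Ursell operator, and its traces and diagonal elements occur in the formal expansions of~\cite{GL} and~\cite[Eq.~(30)]{HGL}. The case $t=0$ of the scalar inequality is equivalent to the bound $f\le2$ on the function in~\cite[Lemma~V.1]{SU}; see also~\cite{LS}. Allowing $s<0$ lets us work at every energy, rather than at zero energy only, and this is why no localization in time is needed.

Second, the union bound gives a loop of winding number $k$ an average weight of at least $1-ck$, where $c\approx16\pi a\beta\rho$. The true weight is nonnegative, so we discard the loops with $k>1/c$. This accounts for the factor $\sqrt{2/\pi}$ in \eqref{Cstar}.

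Third, the resulting density bound has no singularity at $z=1$, and its relative error decreases with the temperature when the ideal density is held fixed. Hence there is no fugacity to optimize, and one computation covers all temperatures in \eqref{threshold}.

Section~\ref{sec-density} contains the density bound, and Section~\ref{sec-temperature} deduces Theorem~\ref{theo-temperature}. Apart from textbook facts, the only result quoted in these sections is the loop representation \eqref{loopZ}--\eqref{loopgamma}. Section~\ref{sec-hardcore}, which is not needed for the theorem, makes the error explicit for radial potentials.

%%%%%%%%%%%%%%%%%%%%%
\section{A lower bound on the density}\label{sec-density}
%%%%%%%%%%%%%%%%%%%%%

Let $\vrholo_\beta(z)=\liminf_{L\to\infty}\vrho_{\Lambda_L,\beta}(z)$. Given $\psi\in H^1(\RR^3;\RR)$ with $\cE_U(\psi)<\infty$, put
\begin{equation}\label{kappa}
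 \kappa=\beta\,\cE_U(\psi)+16\|\psi\|_2^2 .
\end{equation}

\begin{theorem}[Density bound]\label{theo-density}
For every such $\psi$, every $\beta>0$ and every $0<z<1$,
\begin{equation}\label{density-bound}
 \vrholo_\beta(z)\ge\vrho^{(0)}_\beta(z)
 \left(1-\frac{4}{Z_0}\sqrt{2\kappa\,\vrho^{(0)}_\beta(z)}\right).
\end{equation}
\end{theorem}

Throughout this section $0<z<1$, and $G=e^{\beta\Delta_\Lambda}$ is the Dirichlet heat operator on $L^2(\Lambda)$. On $L^2(\Lambda^2)$, with no symmetry imposed, we consider
\[
 H_0=-\Delta_x-\Delta_y,\qquad H=H_0+U(x-y),\qquad D=e^{-\beta H_0}-e^{-\beta H},
\]
again with Dirichlet conditions. The operator $P$ that exchanges $x$ and $y$ commutes with $D$, because $U$ is even. The interaction will enter our estimates only through
\begin{equation}\label{Imn}
 I_{m,n}=\Tr\bigl[D(1+P)(G^{m-1}\otimes G^{n-1})\bigr],\qquad m,n\ge1 .
\end{equation}

\subsection{Feynman--Kac representation and reduction to two bodies}

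Let $W^k_{xy}$ be the unnormalized Wiener measure on paths $\omega:[0,k\beta]\to\Lambda$ from $x$ to $y$, of total mass $G^k(x,y)$. Such a path has $k$ legs $\omega^i(s)=\omega((i-1)\beta+s)$, $0\le s\le\beta$. For two legs $\sigma,\sigma'$, set
\[
 \chi(\sigma,\sigma')=1-\exp\Bigl(-\int_0^\beta U(\sigma(s)-\sigma'(s))\,ds\Bigr)\in[0,1].
\]
By the Feynman--Kac formula, the kernel of $D$ is
\begin{equation}\label{kernelD}
 D(x,x';y,y')=\iint\chi(\sigma,\sigma')\,dW^1_{xy}(\sigma)\,dW^1_{x'y'}(\sigma').
\end{equation}
Let $Q(\omega_1,\dots,\omega_r)$ be the product of $1-\chi$ over all unordered pairs of distinct legs of these paths, whether on the same path or on different ones. On closed loops, define the measures
\[
 \WW_k=\int_\Lambda W^k_{xx}\,dx,\qquad \nu=\sum_{k\ge1}\frac{z^k}{k}\,\WW_k .
\]
Ginibre's loop representation~\cite{Ginibre} states that
\begin{gather}
 \cZ=\sum_{r\ge0}\frac1{r!}\int Q(\omega_1,\dots,\omega_r)\,d\nu^{\otimes r},\label{loopZ}\\
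 \gamma_{\Lambda,\beta}(x,y;z)=\sum_{k\ge1}z^k\int w\,dW^k_{xy},\qquad
 |\Lambda|\,\vrho_{\Lambda,\beta}(z)=\sum_{k\ge1}z^k\int w\,d\WW_k,\label{loopgamma}
\end{gather}
where
\[
 w(\omega)=\frac1{\cZ}\sum_{r\ge0}\frac1{r!}\int Q(\omega,\omega_1,\dots,\omega_r)\,d\nu^{\otimes r}.
\]
These identities are the Feynman--Kac formula with permutations decomposed into cycles. They pass from $\min\{U,\ell\}$ to $U$ by dominated convergence. Deleting a path can only increase $Q$, and hence
\begin{equation}\label{w01}
 0\le w\le1 .
\end{equation}

The next proposition is the union bound from the proof of~\cite[Proposition~IV.2]{SU}, applied only to loops of winding number at most $K$.

\begin{proposition}[Reduction to two bodies]\label{prop-reduction}
For every integer $K\ge0$,
\begin{equation}\label{reduction}
 |\Lambda|\,\vrho_{\Lambda,\beta}(z)\ge\sum_{m=1}^Kz^m\Bigl(\Tr G^m-m\sum_{n\ge1}z^nI_{m,n}\Bigr).
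\end{equation}
\end{proposition}

\begin{proof}
Applying $\prod(1-\chi)\ge1-\sum\chi$ to the pairs that contain a leg of $\omega$, we have
\[
 Q(\omega,\omega_1,\dots,\omega_r)\ge Q(\omega_1,\dots,\omega_r)
 \Bigl[1-\sum_{i<j}\chi(\omega^i,\omega^j)-\sum_{l=1}^r\sum_{i,j}\chi(\omega^i,\omega_l^j)\Bigr].
\]
In the term with index $l$, which is negative, delete $\omega_l$ from $Q$. Integrating, summing over $r$ and using \eqref{loopZ} gives
\begin{equation}\label{union}
 w(\omega)\ge1-\sum_{i<j}\chi(\omega^i,\omega^j)-\int\sum_{i,j}\chi(\omega^i,\tilde\omega^j)\,d\nu(\tilde\omega).
\end{equation}

To integrate one term $\chi$, note that its two legs produce the kernel \eqref{kernelD}, while every other leg produces a factor $G$. Two legs $i$ and $i+n$ of a loop of winding number $m+n$ are joined to each other by $n-1$ legs on one side and $m-1$ on the other. When the two legs lie on different loops, each is joined to itself. Thus
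\begin{equation}\label{IAB}
\begin{aligned}
 I^A_{m,n}&:=\int\chi(\omega^i,\omega^{i+n})\,d\WW_{m+n}(\omega)
   =\Tr\bigl[DP(G^{m-1}\otimes G^{n-1})\bigr],\\
 I^B_{m,n}&:=\iint\chi(\omega^i,\tilde\omega^j)\,d\WW_m(\omega)\,d\WW_n(\tilde\omega)
   =\Tr\bigl[D(G^{m-1}\otimes G^{n-1})\bigr].
\end{aligned}
\end{equation}
Both are nonnegative, and their sum is $I_{m,n}$. Among $m+n$ legs there are $m$ pairs of the form $(i,i+n)$, so \eqref{union} yields
\[
 \int w\,d\WW_k\ge\Tr G^k-\sum_{m+n=k}mI^A_{m,n}-k\sum_{n\ge1}z^nI^B_{k,n}.
\]
Insert this in \eqref{loopgamma} for $k\le K$, and use $w\ge0$ for $k>K$. Enlarging the range $m+n\le K$ of the $I^A$ sum to $m\le K$, $n\ge1$ gives \eqref{reduction}.
\end{proof}

\subsection{A spectral bound for two particles}

\begin{lemma}[Scalar inequality]\label{lem-scalar}
If $t\ge0$, $s\ge-t$ and $u,v\in\RR$, then
\[
 (1-e^{-s})(u+v)^2\le su^2+(2+t)v^2 .
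\]
\end{lemma}

\begin{proof}
Put $b=2+t$ and $F(s)=sb-(s+b)(1-e^{-s})$. Then $F(0)=F'(0)=0$ and $F''(s)=(s+t)e^{-s}$, so $F\ge0$ on $[-t,\infty)$. Therefore
\[
 (s+b)(1-e^{-s})(u+v)^2\le sb(u+v)^2+(su-bv)^2=(s+b)(su^2+bv^2).
\]
Divide by $s+b\ge2$.
\end{proof}

\begin{lemma}[Diagonal elements of $D$]\label{lem-diagonal}
Let $U$ be bounded and $\psi\in C_c^\infty(\RR^3;\RR)$. If $\Phi$ is real and $H_0\Phi=E\Phi$ with $E\ge0$, then
\begin{equation}\label{diagonal}
 \langle\Phi,D\Phi\rangle\le e^{-\beta E}\int_{\Lambda^2}
 \bigl[\beta e_\psi+(2+\beta E)\psi^2\bigr](x-y)\,\Phi(x,y)^2\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $f(x,y)=1-\psi(x-y)$, and split $\Phi=u+v$ with $u=f\Phi\in H_0^1(\Lambda^2)$ and $v=\psi(x-y)\Phi$. The operator $S=\beta(H-E)$ has a real orthonormal eigenbasis, and its eigenvalues are at least $-\beta E$. Apply Lemma~\ref{lem-scalar} with $t=\beta E$ to each coordinate in this basis, and sum. In the sense of quadratic forms, this gives
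\[
 e^{\beta E}\langle\Phi,D\Phi\rangle=\langle\Phi,(1-e^{-S})\Phi\rangle
 \le\langle u,Su\rangle+(2+\beta E)\|v\|_2^2 .
\]
Now $|\nabla u|^2=|\nabla f|^2\Phi^2+\nabla\Phi\cdot\nabla(f^2\Phi)$, and the last term integrates to $E\|u\|_2^2$ by the eigenvalue equation. Since $|\nabla f|^2=2|\nabla\psi(x-y)|^2$, we obtain
\[
 \langle u,Su\rangle=\beta\int_{\Lambda^2}\bigl(|\nabla f|^2+U(x-y)f^2\bigr)\Phi^2
 =\beta\int_{\Lambda^2}e_\psi(x-y)\,\Phi^2 .\qedhere
\]
\end{proof}

\subsection{The pair estimate}

\begin{proposition}[Pair estimate]\label{prop-pair}
With $\kappa$ as in \eqref{kappa}, for all $m,n\ge1$,
\begin{equation}\label{pair}
 I_{m,n}\le2\kappa\,|\Lambda|\,q_mq_n .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $U$ by $\min\{U,\ell\}$ does not increase $\kappa$, and the path integrals \eqref{IAB} converge monotonically as $\ell\to\infty$. We may therefore assume that $U$ is bounded. Then $\kappa$ is continuous in $\psi\in H^1$, so we may also assume that $\psi\in C_c^\infty$.

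Let $(\phi_i)$ be a real orthonormal eigenbasis of $-\Delta_\Lambda$, with eigenvalues $\epsilon_i$. Put $\Phi_{ij}=\frac12(1+P)(\phi_i\otimes\phi_j)$, so that $H_0\Phi_{ij}=(\epsilon_i+\epsilon_j)\Phi_{ij}$. As $\frac12(1+P)$ is an orthogonal projection commuting with $D$, Lemma~\ref{lem-diagonal} gives
\begin{align}
 I_{m,n}&=2\sum_{i,j}e^{-\beta(m-1)\epsilon_i-\beta(n-1)\epsilon_j}\langle\Phi_{ij},D\Phi_{ij}\rangle\notag\\
 &\le2\sum_{i,j}e^{-\beta(m\epsilon_i+n\epsilon_j)}\int_{\Lambda^2}
 \bigl[\beta e_\psi+(2+\beta\epsilon_i+\beta\epsilon_j)\psi^2\bigr](x-y)\,\Phi_{ij}^2 .\label{spectral-sum}
\end{align}
We have $\Phi_{ij}(x,y)^2\le\frac12\phi_i(x)^2\phi_j(y)^2+\frac12\phi_j(x)^2\phi_i(y)^2$. Moreover $\sum_ie^{-\beta t\epsilon_i}\phi_i(x)^2\le q_t$, because the Dirichlet heat kernel lies below the free one. Hence
\begin{equation}\label{pointwise}
 \sum_{i,j}e^{-\beta(s\epsilon_i+t\epsilon_j)}\,\Phi_{ij}(x,y)^2\le q_sq_t,\qquad s,t>0 .
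\end{equation}
For the $e_\psi$ term of \eqref{spectral-sum}, use \eqref{pointwise} with $(s,t)=(m,n)$. For the $\psi^2$ term, first bound $2+\beta\epsilon_i+\beta\epsilon_j\le2e^{\beta(m\epsilon_i+n\epsilon_j)/2}$, and then use \eqref{pointwise} with $(s,t)=(m/2,n/2)$. The result is
\[
 I_{m,n}\le2|\Lambda|\bigl(\beta\cE_U(\psi)\,q_mq_n+2\|\psi\|_2^2\,q_{m/2}q_{n/2}\bigr),
\]
which is \eqref{pair}, since $q_{m/2}q_{n/2}=8q_mq_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo-density}}

Put $c=2\kappa\vrho^{(0)}_\beta(z)>0$, and combine \eqref{reduction} and \eqref{pair} with $K=\lfloor1/c\rfloor$. By convergence of Riemann sums,
\[
 L^{-3}\Tr G^m=\Bigl(L^{-1}\sum_{j\ge1}e^{-m\beta\pi^2j^2/L^2}\Bigr)^3\longrightarrow q_m .
\]
Only finitely many $m$ occur, and so
\begin{equation}\label{positive-part}
 \vrholo_\beta(z)\ge\sum_{m\ge1}z^mq_m\,(1-cm)_+ .
\end{equation}
The sequences $z^m$ and $(1-cm)_+=1-\min\{1,cm\}$ are both nonincreasing. By Chebyshev's sum inequality, the mean of their product under the probability weights $m^{-3/2}/Z_0$ is at least the product of their means. Thus
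\[
 \vrholo_\beta(z)\ge\vrho^{(0)}_\beta(z)\Bigl(1-\frac1{Z_0}\sum_{m\ge1}\min\{m^{-3/2},cm^{-1/2}\}\Bigr).
\]
The summand decreases in $m$, so the last sum is at most
\[
 \int_0^{1/c}ct^{-1/2}\,dt+\int_{1/c}^\infty t^{-3/2}\,dt=4\sqrt c .
\]
This proves \eqref{density-bound}.\qed

%%%%%%%%%%%%%%%%%%%%%
\section{The bound on the critical temperature}\label{sec-temperature}
%%%%%%%%%%%%%%%%%%%%%

\subsection{A criterion for exponential decay}

The following criterion comes from~\cite[Section~II]{SU}. We use its finite-volume form, as in~\cite[Section~3.1]{NNSS}.

\begin{lemma}\label{lem-criterion}
Suppose that $\rho<\vrholo_\beta(z_*)$ for some $z_*=e^{-\alpha}<1$, and that $\vrho_{\Lambda_L,\beta}(z_L)\to\rho$. Then \eqref{decay} holds for large $L$, with $A=\sqrt{\alpha/\beta}$ and $B=Z_0\lambda^{-3}$.
\end{lemma}

\begin{proof}
The density is nondecreasing in $z$ wherever it is defined, since $\log\cZ$ is convex in $\log z$. For large $L$ we have $\vrho_{\Lambda_L,\beta}(z_L)<\vrho_{\Lambda_L,\beta}(z_*)$, and hence $z_L<z_*$. By \eqref{loopgamma}, \eqref{w01} and the arithmetic--geometric mean inequality,
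\[
 0\le\gamma_{\Lambda_L,\beta}(x,y;z_L)\le\sum_{k\ge1}q_k\,e^{-\alpha k-|x-y|^2/(4\beta k)}
 \le Z_0\lambda^{-3}e^{-\sqrt{\alpha/\beta}\,|x-y|}.\qedhere
\]
\end{proof}

\subsection{Choice of fugacity}

\begin{proof}[Proof of Theorem~\ref{theo-temperature}]
By \eqref{scattering}, we can fix $\psi$, depending only on $U$ and $\eta$, such that $a'=\cE_U(\psi)/(8\pi)$ satisfies $C_*\sqrt{a'/a}<C_*+\eta/2$. Put $\theta=(C_*+\eta)\sqrt\xi$, and let $T>(1+\theta)T_c^{(0)}(\rho)$ be arbitrary. By \eqref{ideal},
\[
 \vrho^{(0)}_\beta(1)=\rho\,\bigl(T/T_c^{(0)}(\rho)\bigr)^{3/2}>(1+\tfrac32\theta)\rho,
\]
so there is $z_*\in(0,1)$ with $\vrho^{(0)}_\beta(z_*)=(1+\frac32\theta)\rho$. Since $T>T_c^{(0)}(\rho)$, we also have $4\pi\beta<(Z_0/\rho)^{2/3}$, and \eqref{kappa} gives
\[
 2\kappa\,\vrho^{(0)}_\beta(z_*)\le(1+\tfrac32\theta)\bigl(4Z_0^{2/3}a'\rho^{1/3}+32\|\psi\|_2^2\,\rho\bigr).
\]
The right side does not depend on $T$, and it equals $(4Z_0^{2/3}a'/a+o(1))\,\xi$ as $\rho\downarrow0$. Note that $8Z_0^{-2/3}=\frac32C_*$. Theorem~\ref{theo-density} therefore shows that, for $\rho$ below some $\rho_0$ depending only on $U$ and $\eta$,
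\[
 \frac{\vrholo_\beta(z_*)}{\rho}\ge
 \Bigl(1+\tfrac32(C_*+\eta)\sqrt\xi\Bigr)\Bigl(1-\tfrac32\bigl(C_*+\tfrac\eta2\bigr)\sqrt\xi\Bigr)
 =1+\tfrac34\eta\sqrt\xi-O(\xi)>1 .
\]
Lemma~\ref{lem-criterion} now gives \eqref{decay}. This excludes \eqref{ODLRO} at every temperature in \eqref{threshold}, and \eqref{limsup} follows because $\eta$ is arbitrary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{An explicit error for hard spheres and other radial potentials}\label{sec-hardcore}
%%%%%%%%%%%%%%%%%%%%%

For radial potentials the criterion can be written in terms of $a$ alone, with no diluteness assumption.

\begin{proposition}
Let $U$ be radial, for instance a hard core of radius $a$. If $\vrho_{\Lambda_L,\beta}(z_L)\to\rho$ and
\begin{equation}\label{explicit}
 \rho\lambda^3<Z_0-8\sqrt{\frac{Z_0a}{\lambda}}\Bigl(1+\frac{6a}{\lambda}\Bigr),
\end{equation}
then \eqref{decay} holds for all sufficiently large $L$.
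\end{proposition}

\begin{proof}
For radial $U\ge0$ and $t>0$, Landon and Seiringer~\cite[Theorem~1]{LS} proved that
\[
 \inf_{\psi\in H^1(\RR^3)}\Bigl\{\cE_U(\psi)+\frac2t\|\psi\|_2^2\Bigr\}
 \le8\pi a\Bigl(1+\frac a{\sqrt{3t}}\Bigr)^2 .
\]
Take $t=\beta/8$. Since $32\pi/3<36$, some $\psi$ has $\kappa\le2a\lambda^2(1+6a/\lambda)^2$. As $z\uparrow1$, the right side of \eqref{density-bound} then tends to at least $\lambda^{-3}$ times the right side of \eqref{explicit}. Hence Lemma~\ref{lem-criterion} applies with $z_*$ close enough to $1$.
\end{proof}

The relative correction to the scattering length in \eqref{explicit} is $O(a/\lambda)$. The corresponding correction for hard spheres in~\cite[Proposition~4.1]{NNSS} is $O((a/\lambda)^{2/3})$.

\begin{thebibliography}{99}

\bibitem{AM} P. Arnold and G. Moore, BEC transition temperature of a dilute homogeneous imperfect Bose gas, \emph{Phys. Rev. Lett.} \textbf{87} (2001), 120401.

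\bibitem{Baym} G. Baym, J.-P. Blaizot, M. Holzmann, F. Lalo\"e and D. Vautherin, The transition temperature of the dilute interacting Bose gas, \emph{Phys. Rev. Lett.} \textbf{83} (1999), 1703.

\bibitem{Ginibre} J. Ginibre, Some applications of functional integration in statistical mechanics, in \emph{Statistical Mechanics and Quantum Field Theory} (Les Houches 1970), Gordon and Breach, 1971.

\bibitem{GL} P. Gr\"uter and F. Lalo\"e, Ursell operators in statistical physics I: generalizing the Beth Uhlenbeck formula, \emph{J. Phys. I France} \textbf{5} (1995), 181; arXiv:cond-mat/9402085.

\bibitem{HGL} M. Holzmann, P. Gr\"uter and F. Lalo\"e, Bose--Einstein condensation in interacting gases, \emph{Eur. Phys. J. B} \textbf{10} (1999), 739; arXiv:cond-mat/9809356.

\bibitem{Huang} K. Huang, Transition temperature of a uniform imperfect Bose gas, \emph{Phys. Rev. Lett.} \textbf{83} (1999), 3770; arXiv:cond-mat/9904027.

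\bibitem{KPS} V. A. Kashurnikov, N. V. Prokof'ev and B. V. Svistunov, Critical temperature shift in weakly interacting Bose gas, \emph{Phys. Rev. Lett.} \textbf{87} (2001), 120402.

\bibitem{LS} B. Landon and R. Seiringer, The scattering length at positive temperature, \emph{Lett. Math. Phys.} \textbf{100} (2012), 237; arXiv:1111.1683.

\bibitem{LY} T. D. Lee and C. N. Yang, Low-temperature behavior of a dilute Bose system of hard spheres. I. Equilibrium properties, \emph{Phys. Rev.} \textbf{112} (1958), 1419.

\bibitem{NNSS} P. T. Nam, T. T. Nguyen, I. Stuhl and Y. Suhov, A refined upper bound on the critical temperature for dilute Bose gases, arXiv:2611.21916 (2026).

\bibitem{SU} R. Seiringer and D. Ueltschi, Rigorous upper bound on the critical temperature of dilute Bose gases, \emph{Phys. Rev. B} \textbf{80} (2009), 014502; arXiv:0904.0050.

\end{thebibliography}

\end{document}
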